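\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kernel}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Albanese maps via generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K30, 14H40, 14G17, 14A20}

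\begin{abstract}
We give a short proof of Schr\"oer's theorem on universal morphisms from algebraic spaces of finite type
over a field to para-abelian varieties. Each morphism to a para-abelian variety induces a homomorphism on one fixed
product of jacobians, and the Albanese map is obtained by making its kernel minimal.
The construction needs no compactifications, alterations or Picard schemes in higher dimensions,
and also applies to non-separated spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $U$ be an algebraic space of finite type over a field $k$. An \emph{Albanese map} for $U$ is a morphism
$U\ra\Alb_{U/k}$ that is universal among morphisms to \emph{para-abelian varieties}, that is, to schemes
that admit the structure of an abelian variety over some extension field.

Serre \cite{Serre} constructed such maps for varieties over algebraically closed fields.
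Wittenberg adapted the argument to separably closed fields, and reached geometrically integral
schemes over arbitrary fields by Galois descent (\cite{Wittenberg}, Appendix). Achter, Casalaina-Martin and Vial
observed that this works for all geometrically connected and geometrically reduced schemes (\cite{ACV}, Section 1).
Without geometric reducedness, the proper case is due to Laurent and Schr\"oer \cite{LS}.
Finally, Schr\"oer proved that an Albanese map exists whenever $U$ is separated, the affinization $\Spec H^0(U,\O_U)$ is connected and
reduced, and $k$ is the \emph{essential field of constants} (\cite{Schroeer}, Theorem 5.4).
His proof, the only one known to us in this generality, combines the proper case with Nagata compactifications,
de Jong's alterations, Picard schemes of proper algebraic spaces and the structure theory of algebraic groups.

The purpose of this note is to show that jacobians of smooth curves suffice:

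\begin{maintheorem}
{\rm (See Thm.\ \ref{existence})}
Every algebraic space $U$ of finite type over a field $k$, such that $k$ is integrally closed in $H^0(U,\O_U)$,
admits an Albanese map.
\end{maintheorem}

This contains Schr\"oer's theorem (Corollary \ref{original form}), and removes the assumption that $U$ is separated.
The hypothesis is the one identified in \cite{ACV}, where it is shown to be necessary for schemes.
The further results of \cite{Schroeer} on base change and algebraic groups are not discussed here.

The idea is as follows. Choose an affine \'etale cover of $U$, take Noether normalizations of its components,
and pull back the \emph{generic line through the origin}. This yields finitely many curves over an algebraically closed field $\Omega$.
Let $J$ be the product of their jacobians. A morphism $f:U\ra P$ to a torsor under an abelian variety $A$ induces a homomorphism
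$\varphi_f:J\ra A_\Omega$. Its image comes from an abelian subvariety $B\subset A$, and $U\ra P/B$ has finite image.
The hypothesis on $k$ then forces $f$ to factor over a $B$-torsor. So we may assume that $\varphi_f$ is surjective,
and \emph{such an $f$ is universal as soon as $\Kernel(\varphi_f)$ is minimal}. Minimal kernels exist because $J$ is noetherian.

Several ingredients are classical. The use of jacobians of generic curves for Albanese varieties goes back to
Matsusaka \cite{Matsusaka} and Chow \cite{Chow}, see also \cite{Lang}, Chapters II and VIII.
Comparing two morphisms inside the product of their targets is the method of Serre \cite{Serre}.
Lemma \ref{descent} is a form of Chow's rigidity theorem, with the usual proof by torsion points (compare \cite{Conrad}, Section 3).
The remark that a morphism with finite image factors over a rational point is used in the examples of \cite{ACV}, Section 1.
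What seems to be new is the way these are combined. Since we argue in the quotient $P/B$, the space $U$ may be
reducible or non-reduced, and no reduction to separably closed fields is needed.
Moreover, one chain condition on $J$ replaces the two finiteness arguments, for dimensions and for isogenies,
in \cite{Serre} and \cite{Schroeer}.

\medskip
Section \ref{Torsors} lists the facts that we quote, and proves the rigidity lemma.
In Section \ref{Curves} we construct $J$ and $\varphi_f$. The theorem is proved in Section \ref{Albanese}.

\section{Torsors and abelian subvarieties}
\label{Torsors}

Let $k$ be an arbitrary ground field. Unless stated otherwise, morphisms are defined over $k$. Base change is indicated by a subscript,
and kernels and intersections are scheme-theoretic. We use the following standard facts.

\begin{enumerate}
\item[(A)]
The para-abelian varieties are precisely the torsors under abelian varieties (\cite{LS}, Theorem 5.3).
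If $P$ is a torsor under $A$, we write $(a,b)\mapsto a-b$ for the difference morphism $P\times P\ra A$.
For each abelian subvariety $B\subset A$, the quotient $P/B$ is a torsor under the abelian variety $A/B$,
and the fibers of $P\ra P/B$ over rational points are $B$-torsors.
\item[(B)]
Every morphism between abelian varieties is a homomorphism followed by a translation (\cite{Mumford}, Section 4).
If $\ell$ is a prime that is invertible in $k$, the group scheme $A[\ell^m]$ is finite \'etale of order $\ell^{2m\dim(A)}$
(loc.\ cit., Section 6). Consequently, over an algebraically closed field the points of $\ell$-power order are dense,
as one sees by counting them in their closure.
\item[(C)]
Let $X$ be a smooth connected projective curve over an algebraically closed field, with jacobian $J_X$.
For each morphism $u$ from $X$ to an abelian variety $A$, there is a homomorphism $J_X\ra A$ that sends the
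divisor classes $[x-y]$ to $u(x)-u(y)$ (\cite{Milne}, Proposition 6.1; in genus zero $u$ is constant).
\end{enumerate}

Now let $L=k(t_1,\ldots,t_n)$ be a purely transcendental extension, and $\Omega$ be an algebraic closure of $L$.
The group $\Aut(\Omega/L)$ acts on $Y(\Omega)$, functorially in the $k$-scheme $Y$.

\begin{lemma}
\label{descent}
Let $A$ be an abelian variety over $k$, and $B'\subset A_\Omega$ be an abelian subvariety such that $B'(\Omega)\subset A(\Omega)$ is
stable under $\Aut(\Omega/L)$. Then $B'=B_\Omega$ for some abelian subvariety $B\subset A$.
\end{lemma}

\proof
Each element of $\Gal(k^\sep/k)$ extends to an automorphism of $k^\sep(t_1,\ldots,t_n)$ fixing the $t_i$,
and thus to an element of $\Aut(\Omega/L)$. Choose a prime $\ell$ that is invertible in $k$.
Since $A[\ell^m]$ is finite \'etale, all its $\Omega$-valued points are defined over $k^\sep$. Those lying in $B'$ form a Galois-stable set,
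so $B'[\ell^m]=(H_m)_\Omega$ for some closed subscheme $H_m\subset A[\ell^m]$.

Let $B\subset A$ be the closure of $\bigcup H_m$, with reduced structure. On an affine open set of $A$, its ideal is
the intersection of the ideals $\ideala_m$ of the $H_m$. Choosing a $k$-basis of $\Omega$, we see that
$$
\Bigl(\bigcap_m\ideala_m\Bigr)\otimes_k\Omega=\bigcap_m(\ideala_m\otimes_k\Omega).
$$
The right-hand side is the ideal of $B'$, because $B'$ is reduced and its points of $\ell$-power order are dense.
Hence $B_\Omega=B'$. So $B$ is a smooth connected subgroup scheme, as this can be checked over $\Omega$.
\qed

\section{Generic curves and their jacobians}
\label{Curves}

Let $U$ be a non-empty algebraic space of finite type over $k$. Fix an \'etale surjection $V\ra U$ from an affine scheme of finite type,
and take $L$ and $\Omega$ as above, with $n=\dim(V)$.

\begin{lemma}
\label{curves}
There are finitely many integral closed curves $C_1,\ldots,C_r\subset V_\Omega$ such that the following holds:
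\begin{enumerate}
\item[(i)] The group $\Aut(\Omega/L)$ permutes the subsets $C_j(\Omega)\subset V(\Omega)$.
\item[(ii)] If a morphism $g:V\ra Y$ to a $k$-scheme of finite type is constant on each $C_j(\Omega)$, then $g(V)$ is a finite set of closed points.
\end{enumerate}
\end{lemma}

\proof
Let $W\subset V$ be an irreducible component of dimension $d\geq 1$, with reduced structure. By Noether normalization there is a finite surjection
$\pi:W\ra\AA^d_k$. Let $D\subset\AA^d_L$ be the line through the origin and the point $t=(t_1,\ldots,t_d)$.
Its preimage in $W_L$ is one-dimensional. Let $C\subset V_L$ be the union of these preimages for all $W$, and
$C_1,\ldots,C_r$ be the one-dimensional irreducible components of $C_\Omega$, with reduced structure. Since $C$ is defined over $L$, we have (i).

For (ii) it suffices to check that each $W$ as above is mapped to a closed point.
The preimage of $D_\Omega$ in $W_\Omega$ is finite and surjective over $D_\Omega$, so one of its irreducible components maps onto $D_\Omega$.
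This is one of the $C_j$, and it contains $\Omega$-valued points $x,y$ with $\pi(x)=t$ and $\pi(y)=0$.
Now $t$ lies over the generic point of $\AA^d_k$, and $\pi$ is finite. Hence $x$ lies over the generic point $\eta\in W$,
whereas $y$ lies over a closed point $w\in W$. From $g(x)=g(y)$ we get $g(\eta)=g(w)$.
This is a closed point of $Y$, so it is the image of all of $W$.
\qed

\medskip
Let $\tilde{C}_j$ be the normalization of $C_j$, and $J_j$ be the jacobian of its smooth projective model $X_j$. We form the abelian variety
$$
J=J_1\times\ldots\times J_r
$$
over $\Omega$. Every divisor on $X_j$ is linearly equivalent to one supported in $\tilde{C}_j$.
Hence the group $J(\Omega)$ is generated by the classes $[x-y]$ with $x,y\in\tilde{C}_j(\Omega)$ and $1\leq j\leq r$.

Now let $f:U\ra P$ be a morphism to a torsor under an abelian variety $A$. We also write $f$ for the induced maps on $V$ and the $\tilde{C}_j$.
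The morphisms $\tilde{C}_j\ra P_\Omega\simeq A_\Omega$ extend to $X_j$, because $P$ is proper. So (C) gives a homomorphism
\begin{equation}
\label{phi}
\varphi_f:J\longrightarrow A_\Omega\quad\text{with}\quad [x-y]\longmapsto f(x)-f(y)
\end{equation}
on the above generators, and this formula determines it uniquely. Note that $J$ does not depend on $f$.

\begin{proposition}
\label{image}
The image of $\varphi_f$ equals $B_\Omega$ for some abelian subvariety $B\subset A$.
Moreover, the image of the composite map $V\ra P\ra P/B$ is a finite set of closed points.
\end{proposition}

\proof
The image of $\varphi_f$ is an abelian subvariety of $A_\Omega$. Its group of $\Omega$-valued points is generated by the differences
$f(x)-f(y)$ with $x,y\in C_j(\Omega)$ and $1\leq j\leq r$. Since $f$ is defined over $k$, this group is stable under $\Aut(\Omega/L)$,
by Lemma \ref{curves} (i). Thus Lemma \ref{descent} provides $B$.
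The differences lie in $B(\Omega)$, so $V\ra P/B$ is constant on each $C_j(\Omega)$, and Lemma \ref{curves} (ii) applies.
\qed

\section{Existence of Albanese maps}
\label{Albanese}

We keep the notation of the previous section, and now assume that \emph{$k$ is integrally closed in $H^0(U,\O_U)$}.
This means that the ring is non-zero, and that $k$ is its only finite $k$-subalgebra. The assumption enters only in the following step:

\begin{proposition}
\label{factorization}
Let $f:U\ra P$ and $B\subset A$ be as in Proposition \ref{image}. Then $f$ factors over a closed subscheme $P'\subset P$ that is a $B$-torsor.
For the resulting $f':U\ra P'$, the homomorphism $\varphi_{f'}$ is surjective and has the same kernel as $\varphi_f$.
\end{proposition}

\proof
By Proposition \ref{image}, the schematic image of $V\ra P/B$ is the spectrum of a finite $k$-algebra $F$.
Since $V\ra U$ is an \'etale surjection, $U\ra P/B$ also factors over $\Spec(F)$.
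The image of $F\ra H^0(U,\O_U)$ is a finite subalgebra, hence equals $k$. Therefore $U\ra P/B$ factors over a rational point.
Let $P'\subset P$ be the fiber over this point. By \eqref{phi}, the map $\varphi_{f'}$ is just $\varphi_f$, viewed as a homomorphism onto its image $B_\Omega$.
\qed

\begin{theorem}
\label{existence}
Let $U$ be an algebraic space of finite type over a field $k$, with $k$ integrally closed in $H^0(U,\O_U)$.
Then there is a morphism $f:U\ra P$ to a para-abelian variety such that every morphism $g:U\ra Q$ to a para-abelian variety
is of the form $g=h\circ f$ for a unique $h:P\ra Q$.
\end{theorem}

\proof
Consider the closed subschemes $\Kernel(\varphi_f)\subset J$, where $f:U\ra P$ ranges over all morphisms to torsors under abelian varieties $A$.
There is at least one, coming from $U\ra\Spec(k)$. Since $J$ is noetherian, we can choose $f$ so that $N=\Kernel(\varphi_f)$ is minimal.
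By Proposition \ref{factorization} we may also assume that $\varphi_f$ is surjective. It then identifies $A_\Omega$ with $J/N$.

Let $g:U\ra Q$ be given, and use (A) to write $Q$ as a torsor under an abelian variety $G$.
The morphism $(f,g):U\ra P\times Q$ has $\varphi_{(f,g)}=(\varphi_f,\varphi_g)$. The kernel of the latter is contained in $N$,
hence equals $N$ by minimality. According to Proposition \ref{factorization}, the morphism $(f,g)$ factors over a torsor
$T\subset P\times Q$ under an abelian subvariety $B\subset A\times G$, and $\varphi_{(f,g)}$ identifies $B_\Omega$ with $J/N$.
So the projection $B\ra A$ becomes an isomorphism over $\Omega$. The same then holds for the equivariant map of torsors $\pr_1:T\ra P$,
which is therefore an isomorphism. Thus $T$ is the graph of a morphism $h:P\ra Q$, and $g=h\circ f$.

Suppose that also $g=h'\circ f$, and consider the difference $\delta=h-h':P\ra G$. By (B) there is a homomorphism $\psi:A_\Omega\ra G_\Omega$ with
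$\delta(a)-\delta(b)=\psi(a-b)$ for all $a,b\in P(\Omega)$. Since $\delta\circ f=0$, formula \eqref{phi} gives $\psi\circ\varphi_f=0$.
Hence $\psi=0$, so $\delta$ is constant on $P(\Omega)$. Its value is zero, because $\delta\circ f=0$ and $U(\Omega)$ is non-empty.
As $P_\Omega$ is reduced, we conclude that $\delta=0$, that is, $h=h'$.
\qed

\medskip
It remains to compare our hypothesis with the one in \cite{Schroeer}, Section 5. Suppose that $U$ is separated, with connected and reduced affinization.
A \emph{compactification} is a proper algebraic space $X$ containing $U$ as a schematically dense open subspace.
The \emph{essential field of constants} is the union of the subrings $H^0(X,\O_X)\subset H^0(U,\O_U)$, taken over all compactifications.
This definition presupposes that a compactification exists (\cite{CLO}, Theorem 1.2.1), a fact that we need only for the following translation.

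\begin{corollary}
\label{original form}
Let $U$ be a separated algebraic space of finite type over $k$, with connected and reduced affinization and with essential field of constants $k$.
Then $U$ has an Albanese map $U\ra\Alb_{U/k}$, which is functorial in $U$.
\end{corollary}

\proof
Let $F\subset H^0(U,\O_U)$ be a finite $k$-subalgebra, and set $Z=\Spec(F)$. Choose a compactification $X$, and let $X'$ be the schematic image of
$U\ra X\times Z$. The graph $U\ra U\times Z$ is a closed embedding, so the open subspace $X'\cap(U\times Z)$ is isomorphic to $U$,
and $X'$ is another compactification. The projection $X'\ra Z$ extends $U\ra Z$, whence $F\subset H^0(X',\O_{X'})=k$.
Thus Theorem \ref{existence} applies. Given a morphism $U'\ra U$ between two such spaces, the universal property for $U'$
yields a unique compatible morphism $\Alb_{U'/k}\ra\Alb_{U/k}$.
\qed

\medskip
Conversely, a scheme of finite type whose ring of global functions contains a finite $k$-subalgebra other than $k$ has no Albanese map
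(\cite{ACV}, Theorem 1.4 in the arXiv version). So for non-empty schemes of finite type, separated or not,
the hypothesis of Theorem \ref{existence} is both necessary and sufficient.

\end{document}
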